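\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\h}{\mathcal{H}}
\newcommand{\Om}{\Omega}
\newcommand{\dOm}{\partial\Omega}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title{A maximum principle proof of the global estimate for the modulus of
$2D$ Ginzburg-Landau vortexless solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a solution of $-\Delta u_\eps=\eps^{-2}u_\eps(1-|u_\eps|^2)$ in a
bounded Lipschitz domain of the plane. Ignat, Kurzke and Lamy showed that
$|u_\eps|\to1$ uniformly up to the boundary, with a power rate, when the
interior energy is at most a small multiple of $|\log\eps|$ and the boundary
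energy $N_\eps$ is $o(\eps^{-\alpha})$, $\alpha<1$. We give a short proof based
on the classical maximum principle and on one comparison map. It needs no
fractional or $W^{1,p}$ regularity theory in Lipschitz domains, and it yields
the bound $C\sqrt{\eps(1+N_\eps)}$, which replaces the exponent $\frac16-$ by
the optimal exponent $\frac12$.
\end{abstract}

\section{Introduction}

Let $\Om\subset\R^2$ be a bounded Lipschitz domain, possibly with holes, and
write $\nu$ for its outer unit normal and $\tau=\nu^\perp$. Given $\eps>0$ and
$g_\eps\in H^1(\dOm;\R^2)$, we consider an arbitrary weak solution
$u_\eps\in H^1(\Om;\R^2)$ of
\begin{equation}\label{GL}
-\Delta u_\eps=\frac1{\eps^2}u_\eps(1-|u_\eps|^2)\quad\text{in }\Om,
\qquad u_\eps=g_\eps\quad\text{on }\dOm .
\end{equation}
With $W(z)=\frac1{4\eps^2}(1-|z|^2)^2$ and
$E(v;D)=\int_D\frac12|\nabla v|^2+W(v)\,dx$, its boundary and interior energies
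are
\[
N_\eps=\int_{\dOm}\frac12|\partial_\tau g_\eps|^2+W(g_\eps)\,d\h^1,
\qquad M_\eps=E(u_\eps;\Om).
\]
Ignat, Kurzke and Lamy \cite{IKL} estimated $\sup_\Om\big||u_\eps|-1\big|$ in the
regime\footnote{As in \cite{IKL}, $A\ll B$ means $A/B\to0$, and $t-$ stands for an
arbitrary exponent slightly below $t$. All references to statements of
\cite{IKL} are to the arXiv version.}
\begin{equation}\label{regime}
M_\eps\le\kappa|\log\eps|,\qquad N_\eps\ll\eps^{-\alpha}\qquad\text{as }\eps\to0,
\end{equation}
where $\alpha\in(0,1)$ and $\kappa>0$ is small. The purpose of this note is to
prove their theorem by elementary means.

\subsection{Main result}

The argument involves a single small parameter,
\[
\delta_\eps:=\sqrt{\eps(1+N_\eps)} .
\]

\begin{thm}\label{thm:main}
Let $\Om\subset\R^2$ be a bounded Lipschitz domain. There are constants
$c_0\in(0,1)$ and $C>0$, depending only on the Lipschitz regularity of $\Om$,
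with the following property. If $u_\eps$ solves \eqref{GL} and
\begin{equation}\label{hyp}
\delta_\eps\le c_0,\qquad M_\eps\le c_0|\log\delta_\eps|,
\end{equation}
then
\[
\sup_\Om\big||u_\eps|-1\big|\le C\sqrt{\eps(1+N_\eps)} .
\]
Moreover $u_\eps$ has no zero in $\overline\Om$, and the total winding number
$\deg(g_\eps,\dOm)$ is zero.
\end{thm}

This contains the main result of \cite{IKL}.

\begin{cor}[{\cite[Theorem 1]{IKL}}]\label{cor:IKL}
Let $\alpha\in(0,1)$ and $\kappa=\frac{c_0}2(1-\alpha)$. If $u_\eps$ satisfies
\eqref{GL} and \eqref{regime}, then for small $\eps$ we have
$\deg(g_\eps,\dOm)=0$ and
\[
\sup_\Om\big||u_\eps|-1\big|\le
C\Big(\eps^{1-}(1+N_\eps+M_\eps)(1+M_\eps)^{\frac12-}\Big)^{\frac16-},
\]
where $C$ depends only on the Lipschitz regularity of $\Om$.
\end{cor}

\begin{proof}
For small $\eps$ we have $1+N_\eps\le\eps^{-\alpha}$, so
$\delta_\eps\le\eps^{(1-\alpha)/2}\le c_0$ and
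$\kappa|\log\eps|\le c_0|\log\delta_\eps|$. Thus Theorem~\ref{thm:main} applies.
Finally $\delta_\eps\le(\delta_\eps^2)^{\frac16-}$, and $\delta_\eps^2$ is at most
the expression in the large brackets.
\end{proof}

We comment on the optimality of these statements, beginning with the constant
$\kappa$. The statement in \cite{IKL} mentions only its dependence on $\Om$.
However, the proof given there also makes it depend on $\alpha$, since the
constant obtained in \cite[Lemma 8]{IKL} is at least of order $(1-\alpha)^{-1}$.
This dependence cannot be removed, even in a disc.

\begin{pro}\label{p:vortex}
Let $\Om$ be the unit disc and $2\eps\le\ell\le1$. There is a solution of
\eqref{GL} which vanishes somewhere in $\Om$, with $|g_\eps|=1$,
$\deg(g_\eps,\dOm)=1$ and
\[
N_\eps\le\frac{2\pi}{\ell},\qquad M_\eps\le\pi\log\frac\ell\eps+17\pi .
\]
\end{pro}

Taking $\ell=\eps^\mu$ with $\mu$ slightly below $\alpha$, we see that
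Corollary~\ref{cor:IKL} fails for every $\kappa>\pi(1-\alpha)$. So no single
$\kappa$ works for all $\alpha$, and ours is optimal up to a factor depending on
$\Om$. For the same reason, the extension to $\alpha=1$ conjectured in \cite{IKL}
does not hold under the assumption $M_\eps\le\kappa|\log\eps|$.
Theorem~\ref{thm:main} does cover the whole range $N_\eps\ll1/\eps$, with
$|\log\delta_\eps|$ in place of $|\log\eps|$.

Next, the rate in Theorem~\ref{thm:main} is sharp.

\begin{pro}\label{p:rate}
Let $\Om$ be a bounded Lipschitz domain. For $t>0$ small and $0<\eps\le t^2$,
there is a solution of \eqref{GL} satisfying \eqref{hyp} such that
$\delta_\eps\le Ct$ and $\sup_\Om\big||u_\eps|-1\big|\ge t$, where $C$ depends
only on $\Om$.
\end{pro}

Theorem~\ref{thm:main} is proved in two stages. In Section~\ref{s:apriori} we
show that $u_\eps$ oscillates little on discs of a radius $R\gg\eps$. In
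Section~\ref{s:proof} we examine a single point, where $|u_\eps|$ is minimal.
Both stages use the same observation: for a unit vector $\xi$, the function
\[
|u_\eps-\xi|^2+\big|1-|u_\eps|^2\big|
\]
is subharmonic wherever $u_\eps\cdot\xi>0$, and its Laplacian is always at least
$-2/\eps^2$. Near $\dOm$ it can therefore be compared with an explicit harmonic
function in a sector. The two propositions are proved in
Section~\ref{s:optimal}.

\subsection{Related works}

For minimizers in smooth simply connected domains, with fixed smooth
$\mathbb S^1$-valued data of degree zero, Bethuel, Brezis and H\'elein
\cite{BBH93} obtained $1-|u_\eps|=O(\eps^2)$. From their work we borrow the use of
the equation for $|u_\eps|^2$ to compare $1-|u_\eps|^2$ with
$\eps^2|\nabla u_\eps|^2$, and the interpolation bound for the gradient. Interior
estimates for general solutions are due to Bethuel, Orlandi and Smets
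\cite{BOS}. Recently, Ignat, Nguyen, Slastikov and Zarnescu \cite{INSZ} bounded
$\Delta u_\eps$ up to the boundary for critical points converging in energy to a
regular harmonic map, in $C^2$ domains and with $C^{1,\beta}$ data of unit length.

The closest work is \cite{IKL}, which builds on a logarithmic estimate of C\^ote,
Ignat and Miot \cite{CIM}; we know of no other proof of
Corollary~\ref{cor:IKL}. That proof uses $H^{\frac32-}$ and $W^{1,4-}$ estimates
for the Dirichlet problem in Lipschitz domains, fractional trace theorems, and
an $L^2(\dOm)$ bound for $\partial_\nu u_\eps$. None of these is needed here. We
keep from \cite{IKL} the division into a rough and a fine estimate, and the
upper bound for $|u_\eps|$ in Part~1 below.

Excluding vortices by a Pohozaev identity on a contour chosen among many scales
is a classical method, see \cite{BBH94,Struwe}, and it is also the method of
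\cite{CIM,IKL}. We need only an inequality, which we get by comparing $u_\eps$
with a dilate of its homogeneous extension. Variational arguments of this kind
appear in \cite{Wagner,Taheri}; here the semiconvexity of $W$ makes the
comparison available for all solutions. The subharmonic function above is an
analogue of the convex functions used for harmonic maps into a hemisphere
\cite{HKW}.

\subsection{Motivation}

In the study of boundary vortices in thin ferromagnetic films \cite{IK}, the
estimate is applied on the cells $\eps^\beta\mathcal C$ of a grid, where
$\mathcal C$ is a fixed Lipschitz domain and $0<\beta<1$. Suppose that the energy
of a solution is $\ll|\log\eps|$ in such a cell and $\ll\eps^{-\beta}|\log\eps|$
on its boundary. After rescaling, Theorem~\ref{thm:main} applies in $\mathcal C$
with $\eps^{1-\beta}$ in place of $\eps$. For small $\eps$ it gives
$\big||u_\eps|-1\big|\le C\sqrt{\eps^{1-\beta}|\log\eps|}$ in the cell, instead of
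the bound $C\eps^{\frac{1-\beta}6-}$ of \cite[Corollary 4]{IKL}.

\subsection*{Notations}

From now on we drop the index $\eps$ and identify $\R^2$ with $\mathbb C$ when
convenient. Open discs are denoted by $B(x,r)$, and
$\osc_A v=\sup_{x,y\in A}|v(x)-v(y)|$.

The Lipschitz regularity of $\Om$ is described by two numbers $L\ge1$ and $r_0>0$:
for each $x\in\overline\Om$ there are orthonormal coordinates $(y_1,y_2)$ with
origin $x$ and an $L$-Lipschitz function $\psi:\R\to\R$ such that
\begin{equation}\label{chart}
\Om\cap B(x,r_0)=\{y:\ |y|<r_0,\ y_2>\psi(y_1)\}.
\end{equation}
(Far from $\dOm$ one takes $\psi\equiv-r_0$. This description is equivalent to the
uniform cone property \cite[Theorem 1.2.2.2]{Grisvard} used in \cite{IKL}.) The
constants $c,c',C$, and those implicit in $\lesssim$, depend only on $(L,r_0)$.
They do not depend on $c_0$, which will be decreased finitely many times.

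If $x\in\dOm$, then $\psi(0)=0$, so the set \eqref{chart} lies in the sector
$|\theta|<\theta_0$. Here $\theta$ is the angle measured from the positive
$y_2$-axis and $\theta_0=\frac\pi2+\arctan L<\pi$. Fix $\gamma=\gamma(L)$ with
$\frac12<\gamma<\frac{\pi}{2\theta_0}<1$. In this sector,
\begin{equation}\label{barrier}
b(y):=|y|^\gamma\cos(\gamma\theta)\quad\text{is harmonic, and}\quad
c|y|^\gamma\le b(y)\le|y|^\gamma .
\end{equation}
We set $a=1-\frac1{2\gamma}\in(0,1)$ and define the length
\begin{equation}\label{R}
R:=\frac{\delta^{2a}}{1+N},\qquad\text{so that}\qquad
\Big(\frac\eps R\Big)^\gamma=\delta,\quad \eps\le R,\quad NR\le1 .
\end{equation}
We require $8Lc_0^a<r_0$. Then all the constructions below take place inside the
charts \eqref{chart}.

The only boundary regularity that we use is qualitative. In a planar Lipschitz
domain, an $H^1$ function with Laplacian in $L^2$ and H\"older continuous trace is
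continuous up to the boundary \cite[Theorem 8.29]{GT}. Since
$H^1(\Om)\subset L^6(\Om)$ and $H^1(\dOm)\subset C^{0,1/2}(\dOm)$, this fact and
interior regularity give $u\in C^\infty(\Om)\cap C(\overline\Om)$.

\section{A-priori estimate of the oscillation of $u$}\label{s:apriori}

Set $m:=\max_{\overline\Om}\big|1-|u|^2\big|$. In this section we establish the
following rough bounds.

\begin{thm}\label{thm:apriori}
If $u$ satisfies \eqref{GL} and \eqref{hyp} with $c_0$ small enough, then
\[
m\le\frac1{50}\qquad\text{and}\qquad
\osc_{\Om\cap B(x,R)}u\le\frac1{20}\quad\text{for all }x\in\Om .
\]
\end{thm}

The proof has three parts.

\bigskip
\noindent{\bf Part 1. Elementary bounds.}
The Cauchy-Schwarz inequality along the graph of $\psi$ gives
\begin{equation}\label{holder}
|g(x)-g(y)|^2\lesssim N|x-y|\qquad\text{for }x,y\in\dOm,\ |x-y|\le R .
\end{equation}
Every arc of $\dOm$ of length $\eps$ contains a point where
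$(1-|g|^2)^2\le4\eps N$. Together with \eqref{holder}, this shows that
\begin{equation}\label{bdry}
\big|1-|g|^2\big|\lesssim\delta\qquad\text{on }\dOm .
\end{equation}
By \eqref{GL},
\begin{equation}\label{modulus}
\tfrac12\Delta|u|^2=|\nabla u|^2-\eps^{-2}|u|^2(1-|u|^2),
\end{equation}
so $|u|$ has no interior maximum larger than $1$. Hence
$|u|^2\le1+C\delta\le2$ in $\Om$, and $m\le1$. Moreover,
\begin{equation}\label{alt}
\text{either }m\lesssim\delta,\quad\text{or }m=1-|u(x_0)|^2>0
\text{ at a minimum point }x_0\in\Om\text{ of }|u| .
\end{equation}
We also have the usual interior gradient estimate
\begin{equation}\label{grad}
|\nabla u(x)|\le\frac2s\osc_{B(x,s)}u+\frac{sm}{\eps^2}
\qquad\text{if }B(x,s)\subset\Om .
\end{equation}
Indeed, take $x=0$ and differentiate Green's representation formula at the
center of $B=B(0,s)$:
\[
\nabla u(0)=\frac1{\pi s^2}\int_{\partial B}(u-u(0))\otimes\nu\,d\h^1
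-\frac1{2\pi}\int_B\Delta u(y)\otimes\Big(\frac y{|y|^2}-\frac y{s^2}\Big)dy .
\]
The last term has norm at most $\frac{2s}3\sup|\Delta u|$, and
$|\Delta u|\le\sqrt2\,m/\eps^2$.

\bigskip
\noindent{\bf Part 2. A barrier at the boundary.}
The next lemma will be used at scale $\eps$ in this section, and at scale $R$ in
Section~\ref{s:proof}.

\begin{lem}\label{lem:barrier}
Let $z\in\dOm$, $\xi=g(z)/|g(z)|$ and $0<\ell\le R$. Assume that $\ell=\eps$, or that
$u\cdot\xi\ge0$ in $\Om\cap B(z,\ell)$. Then
\[
|u(x)-\xi|^2+\big|1-|u(x)|^2\big|\lesssim
\delta+\Big(\frac{|x-z|}\ell\Big)^\gamma\qquad\text{for }x\in\Om\cap B(z,\ell).
\]
\end{lem}

\begin{proof}
Use the coordinates \eqref{chart} at $z=0$ and let $G=\Om\cap B(0,\ell)$. The
left-hand side equals $2\Phi$, where
\[
\Phi=\max(\Phi_1,\Phi_2),\qquad\Phi_1=1-u\cdot\xi,\qquad\Phi_2=|u|^2-u\cdot\xi .
\]
At points of $G$ where $|u|\le1$ we have $\Phi=\Phi_1$, and either assumption gives
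\[
\Delta\Phi_1=\eps^{-2}(1-|u|^2)\,u\cdot\xi\ge-\ell^{-2}.
\]
At points where $|u|>1$ we have $\Phi=\Phi_2$, and by \eqref{modulus}
\[
\Delta\Phi_2=2|\nabla u|^2+\eps^{-2}(|u|^2-1)(2|u|^2-u\cdot\xi)\ge0 .
\]
Consequently, for any constant $A$, the function
\[
w=\Phi+\ell^{-2}|x|^2-A\ell^{-\gamma}b
\]
has no local maximum in $G$. Indeed, such a point would remain a local maximum
after replacing $\Phi$ by the function $\Phi_i\le\Phi$ selected above at that
point, and the resulting smooth function has Laplacian at least $3\ell^{-2}$
there.

On $\partial G\cap\dOm$, \eqref{holder} and \eqref{bdry} give
$\Phi\lesssim\delta+N|x|\le\delta+|x|/\ell$. On the rest of $\partial G$ we have
$\Phi\lesssim1=|x|/\ell$. By \eqref{barrier}, we can therefore choose
$0<A\lesssim1$ so that $w\le C\delta$ on $\partial G$. Then $w\le C\delta$ in $G$,
and so $\Phi\le C\delta+A(|x|/\ell)^\gamma$.
\end{proof}

\medskip
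\noindent{\bf Part 3. Smallness of the potential energy.}

\begin{lem}\label{lem:cell}
For each $x\in\Om$ there is a domain $D$, bi-Lipschitz equivalent to a rectangle,
such that $\Om\cap B(x,R)\subset D\subset\Om$, $u|_{\partial D}\in H^1(\partial D)$
and
\[
\Big(\int_{\partial D}|\partial_\tau u|\,d\h^1\Big)^2+\int_DW(u)\,dx\lesssim c_0^a .
\]
\end{lem}

\begin{proof}
{\bf Step 1.} {\it Choice of $D$.} In the coordinates \eqref{chart} at $x$, put
\[
q(y)=\max\Big(|y_1|,\ \frac{|y_2-\psi(y_1)+\psi(0)|}{6L}\Big).
\]
This function is $1$-Lipschitz and $q(y)\le|y|\le8Lq(y)$. Since
$\int_R^{\delta^{-a}R}\frac{dr}r=a|\log\delta|$, the coarea formula provides
$r\in(R,\delta^{-a}R)$ such that
\[
r\int_{\Om\cap\{q=r\}}\frac12|\nabla u|^2+W(u)\,d\h^1
\le\frac M{a|\log\delta|}\le\frac{c_0}a .
\]
Note that $r(1+N)\le\delta^a\le c_0^a$. The set $D=\Om\cap\{q<r\}$ contains
$\Om\cap B(x,R)$ and is a sheared rectangle:
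\[
D=\{|y_1|<r,\ h_-<y_2-\psi(y_1)<h_+\},\qquad h_\pm=\max(0,-\psi(0)\pm6Lr).
\]
As $\psi(0)<0$, we have $6Lr\le h_+-h_-\le12Lr$. Apart from its endpoints, each of
the four sides of $D$ lies either in $\dOm$ or in $\Om\cap\{q=r\}$. Since $u$ is
continuous, it follows that $u|_{\partial D}\in H^1(\partial D)$ and
\begin{equation}\label{good}
r\int_{\partial D}\frac12|\partial_\tau u|^2+W(u)\,d\h^1
\le\frac{c_0}a+rN\lesssim c_0^a .
\end{equation}
Because $\h^1(\partial D)\lesssim r$, this bounds the first term in the lemma.

Let $p=\big(0,\psi(0)+\frac{h_++h_-}2\big)\in D$, and let $\nu$ now be the outer normal
of $D$. On the vertical sides $(y-p)\cdot\nu=r$, and a.e.\ on the other two sides
\[
(y-p)\cdot\nu=
\frac{\frac12(h_+-h_-)\pm\big(\psi(y_1)-\psi(0)-y_1\psi'(y_1)\big)}
{\sqrt{1+\psi'(y_1)^2}}
\ge\frac{3Lr-2Lr}{\sqrt{1+L^2}}\ge\frac r2 .
\]

\medskip
\noindent{\bf Step 2.} {\it Comparison with a dilate.} Move the origin to $p$, so
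that $\frac r2\le y\cdot\nu\le|y|\lesssim r$ on $\partial D$. The polar angle then
increases along $\partial D$ at the rate $y\cdot\nu/|y|^2$, which is comparable to
$1/r$. Hence $D$ is star-shaped, and $(t,y)\mapsto ty$ is a bi-Lipschitz map from
$[1,2]\times\partial D$ onto $2\overline D\setminus D$, with Jacobian
$t\,y\cdot\nu\lesssim r$. Define $U\in H^1(2D)$ by
\[
U=u\ \text{ in }D,\qquad U(ty)=u(y)\ \text{ for }y\in\partial D,\ 1\le t\le2 .
\]
We have $|\nabla U(ty)|=\frac{|y|}{t\,y\cdot\nu}|\partial_\tau u(y)|
\lesssim|\partial_\tau u(y)|$. So \eqref{good} yields
$E(U;\lambda D\setminus D)\lesssim(\lambda-1)c_0^a$ for $1<\lambda<2$.

The map $u_\lambda(y)=U(\lambda y)$ agrees with $u$ on $\partial D$. By scaling,
\begin{equation}\label{above}
\begin{aligned}
E(u_\lambda;D)&=\int_{\lambda D}\frac12|\nabla U|^2+\lambda^{-2}W(U)\,dy\\
&\le E(u;D)-(1-\lambda^{-2})\int_DW(u)\,dy+C(\lambda-1)c_0^a .
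\end{aligned}
\end{equation}
On the other hand, $W(z)+\frac{|z|^2}{2\eps^2}=\frac{1+|z|^4}{4\eps^2}$ is convex.
With $\zeta=u_\lambda-u\in H^1_0(D)$, this gives
\begin{equation}\label{below}
E(u_\lambda;D)\ge E(u;D)+\int_D\nabla u:\nabla\zeta+\nabla W(u)\cdot\zeta\,dy
-\frac1{2\eps^2}\|\zeta\|_{L^2(D)}^2 .
\end{equation}
The integral vanishes by \eqref{GL}. The last term is $O((\lambda-1)^2)$, because
$\zeta(y)=\int_1^\lambda(y\cdot\nabla U)(ty)\,dt$, where $y\cdot\nabla$ denotes the
derivative in the direction $y$, and $U\in H^1(2D)$. We compare \eqref{above} with
\eqref{below}, divide by $\lambda-1$ and let $\lambda\downarrow1$, with $\eps$ fixed.
This gives $2\int_DW(u)\le Cc_0^a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apriori}]
Suppose that $m>\frac1{50}$. For small $c_0$, the second case of \eqref{alt} holds.
Let $d=\dist(x_0,\dOm)$. If $d<\eps$, then Lemma~\ref{lem:barrier}, applied with
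$\ell=\eps$ at a nearest boundary point, gives
$\frac1{50}\lesssim\delta+(d/\eps)^\gamma$. Thus, for small $c_0$, we have in any case
$d\ge c\eps$ with $c\in(0,1]$. By \eqref{grad} with $s=c\eps/2$, we get
$|\nabla u|\lesssim1/\eps$ in $B(x_0,c\eps/2)$. So $1-|u|^2\ge\frac1{100}$ on a disc
$B(x_0,c'\eps)\subset\Om\cap B(x_0,R)$, and the integral of $W(u)$ over this disc is
$\gtrsim1$. This contradicts Lemma~\ref{lem:cell} if $c_0$ is small. Hence
$m\le\frac1{50}$.

Now let $x\in\Om$, and take $D$ from Lemma~\ref{lem:cell}. The map $u$ has no zero in
the simply connected set $\overline D$, so $u=|u|e^{i\varphi}$ with
$\varphi\in C^\infty(D)\cap C(\overline D)$. By \eqref{GL},
$\nabla\cdot(|u|^2\nabla\varphi)=\operatorname{Im}(\bar u\Delta u)=0$. The maximum
principle gives
\[
\osc_D\varphi=\osc_{\partial D}\varphi\le2\int_{\partial D}|\partial_\tau u|\,d\h^1
\lesssim c_0^{a/2}.
\]
Since $|u-e^{i\varphi}|\le m$, we conclude that
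$\osc_Du\le\frac1{25}+Cc_0^{a/2}\le\frac1{20}$ for small $c_0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:proof}

By Theorem~\ref{thm:apriori}, $u$ is a continuous extension of $g$ to $\overline\Om$
without zeros, so $\deg(g,\dOm)=0$. Since $\big||u|-1\big|\le m$, it remains to show
that $m\lesssim\delta$. By \eqref{alt}, we may assume that $m=1-|u(x_0)|^2>0$ at an
interior minimum point $x_0$ of $|u|$. Let $d=\dist(x_0,\dOm)$.

\medskip
\noindent{\bf Step 1.} {\it The oscillation near $x_0$ controls $m$:}
\begin{equation}\label{interior}
\sqrt m\le\frac{4\eps}s\osc_{B(x_0,s)}u\qquad\text{for }0<s\le\min(d,R).
\end{equation}
We have $\Delta|u|^2(x_0)\ge0$. So \eqref{modulus} and $m\le\frac1{50}$ give
\[
|\nabla u(x_0)|\ge\frac{\sqrt{m(1-m)}}\eps\ge\frac{3\sqrt m}{4\eps}.
\]
Apply \eqref{grad} with the radius $t=\min\big(s,\frac\eps{4\sqrt m}\big)$. Its last term
is at most $\frac{\sqrt m}{4\eps}$, and therefore
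\[
\frac{t\sqrt m}{4\eps}\le\osc_{B(x_0,t)}u\le\frac1{20},
\]
the second inequality coming from Theorem~\ref{thm:apriori}. If $t$ were equal to
$\frac\eps{4\sqrt m}$, the left-hand side would be $\frac1{16}$. Hence $t=s$, and the
first inequality is \eqref{interior}.

\medskip
\noindent{\bf Step 2.} {\it Conclusion.} If $d\ge R/4$, then \eqref{interior} with
$s=R/4$ and \eqref{R} give $m\lesssim(\eps/R)^2\le\delta$.

If $d<R/4$, choose $z\in\dOm$ with $|z-x_0|=d$ and let $\xi=g(z)/|g(z)|$. Then
\[
B(x_0,d)\subset B(z,2d)\subset B(z,R/2)\subset B(x_0,R).
\]
By Theorem~\ref{thm:apriori}, $u\cdot\xi\ge|g(z)|-\frac1{20}>0$ in
$\Om\cap B(z,R/2)$. So Lemma~\ref{lem:barrier} applies with $\ell=R/2$, and with
\eqref{R} it yields
\[
m+\Big(\osc_{B(x_0,d)}u\Big)^2\lesssim\delta+\Big(\frac dR\Big)^\gamma
=\delta\Big(1+\Big(\frac d\eps\Big)^\gamma\Big).
\]
If $d\le\eps$, this already says that $m\lesssim\delta$. If $d>\eps$, we insert the
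bound for the oscillation into \eqref{interior} with $s=d$, and obtain
$m\lesssim\delta\,(\eps/d)^{2-\gamma}\le\delta$. \qed

\section{Optimality of the regime and of the rate}\label{s:optimal}

In both proofs we construct a map $v$, and let $u$ minimize $E(\cdot\,;\Om)$ among
the maps equal to $v$ on $\dOm$. Then $u$ solves \eqref{GL} with $g=v|_{\dOm}$, and
$M\le E(v;\Om)$.

\begin{proof}[Proof of Proposition~\ref{p:vortex}]
Let $p=1-\ell$, $s=\eps/\ell\le\frac12$, and
\[
F(z)=\frac{z-p}{1-pz},\qquad v=\frac F{\max(|F|,s)} .
\]
The map $F$ is a conformal automorphism of the disc, so $g=F|_{\dOm}$ has modulus
one and degree one. In particular $u$ must vanish somewhere. On $\dOm$ we have
$|F'|\le\frac{1+p}{1-p}\le\frac2\ell$ and $\int_{\dOm}|F'|\,d\h^1=2\pi$, whence
$N\le2\pi/\ell$.

By conformal invariance, $\frac12\int_\Om|\nabla v|^2=\pi\log\frac1s+\pi$. For
$|w|\le\frac12$ we have $|(F^{-1})'(w)|=\frac{1-p^2}{|1+pw|^2}\le8\ell$. So the set
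$\{|F|<s\}$, outside which $W(v)=0$, has area at most $64\pi\eps^2$. Therefore
$\int_\Om W(v)\le16\pi$, and the bound for $M$ follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:rate}]
We use the example of \cite[Proposition 3]{IKL} with a small amplitude. Fix
$z\in\dOm$ and let
\[
v(x)=\Big(1-t\max\Big(0,\,1-\frac{|x-z|}\eps\Big),\ 0\Big).
\]
Its energy density is $\lesssim t^2/\eps^2$ in $B(z,\eps)$ and vanishes elsewhere.
Hence $M\lesssim t^2$ and $N\lesssim t^2/\eps$, so $\delta\lesssim t$ and \eqref{hyp}
holds for small $t$. Finally, $u$ is continuous on $\overline\Om$ and $|u(z)|=1-t$.
\end{proof}

\end{document}
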